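\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\USC}{\mathrm{USC}(\D)}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqd}{\stackrel{d}{=}}

\begin{document}

\title[Marginal standardization: necessary and sufficient conditions]{Necessary and sufficient conditions for the marginal standardization of upper semicontinuous processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A process with upper semicontinuous (usc) trajectories need not be the quantile transform of a usc process with uniform margins. Sabourin and Segers gave sufficient conditions for such a Sklar representation when the margins have no atoms, and left open the search for necessary and sufficient ones. We find necessary and sufficient conditions for arbitrary margins, both for a representation that holds almost surely at each point and for one that holds almost surely at all points at once. We also determine the families of margins for which every usc process has a representation of either kind. Finally, we obtain the exact condition on the margins under which every max-stable usc process can be reduced to a simple one. Continuity of the location parameter alone is enough.
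\end{abstract}

\maketitle

\section{Introduction}

By Sklar's theorem \cite{Sk}, every random vector is obtained by applying quantile functions to a random vector with uniform margins. Atoms are no obstacle, since they can be spread out with one additional uniform variable \cite{Ru}. The same device works for any index set, as long as nothing is required of the trajectories \cite{BDS}. In spatial extreme-value theory, however, trajectories matter. Suprema over regions are the quantities of interest, and the standardized process should live in the same function space as the original one. This is the usual way to study max-stable processes with continuous trajectories \cite{GHV}.

For processes with upper semicontinuous (usc) trajectories \cite{No,Ve}, the question was taken up by Sabourin and Segers \cite{SS}. Let $\xi$ be a usc process with marginal distribution functions $F_s$ and quantile functions $Q_s$. Their Proposition~4.2 assumes that no $F_s$ has an atom and that $s\mapsto F_s(x)$ is usc for every $x$. It yields a usc process $Z$ with uniform margins such that $\xi(s)=Q_s(Z(s))$ almost surely for each $s$. Their examples show that neither assumption can simply be dropped, that the second one is not necessary, and that the identity may fail at random points, even to the extent of changing the law of the process. They pose the search for necessary and sufficient conditions as an open problem. We are not aware of later progress on it.

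Here we solve this problem, without any assumption on the margins. A representation at each fixed point exists if and only if, for all $s$ and $u$, the probability that $\xi$ stays below its $u$-quantiles near $s$ is asymptotically at least $u$ (Proposition~\ref{p:point}). The main result, Proposition~\ref{p:path}, does the same for the identity $\xi=Q(Z)$ between whole trajectories. Proposition~\ref{p:margins} then identifies the families of margins for which either representation always exists. In particular, among atomless margins, the condition of \cite{SS} is the best possible one that involves the margins only.

The difficulty comes from the atoms. In their presence $Z$ is not a function of $\xi$, and the randomization of \cite{Ru,BDS} can destroy semicontinuity even when some other choice of $Z$ preserves it. We construct $Z$ by showing that every usc process whose margins are stochastically smaller than uniform lies below a usc process whose margins are exactly uniform. The proof combines Artstein's theorem on selections of random sets \cite{Ar} with partitions of unity and successive approximation, as in Michael's selection theorem \cite{Mi}.

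For max-stable usc processes, the reduction to a simple max-stable process in \cite[Propositions~5.2 and~5.3]{SS} uses continuity of the three marginal parameters and an almost sure bound on the trajectories. The structure theory in \cite{MS} starts from Fr\'echet margins. We remove the bound and replace continuity by a much weaker condition, which is also necessary (Proposition~\ref{p:ms}). We also answer a question from \cite[Section~5.2]{SS}: the normalized maximum of independent copies of a max-stable usc process is again a usc process.

Notation and known facts are collected in Section~\ref{s:usc}. Uniform majorants are constructed in Section~\ref{s:major} and applied to Sklar's theorem in Section~\ref{s:sklar}. Section~\ref{s:ms} treats max-stable processes and Section~\ref{s:concl} sums up. A measurability lemma is proved in the appendix.

\section{Usc processes and their margins}\label{s:usc}

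The framework is that of \cite{SS}; see also \cite{Mo,Ve}. The index set $\D$ is a non-empty, locally compact subset of a Euclidean space, and $B(s,\delta)$ is an open ball in $\D$. We fix a countable base $\mathcal G$ of non-empty open sets with compact closures in $\D$. The space $\USC$ of usc functions $\D\to[-\infty,\infty]$ carries the hypo-topology, which is compact and metrizable. A \emph{usc process} is a Borel measurable map from a complete probability space into $\USC$.

The map $(z,s)\mapsto z(s)$ is usc on $\USC\times\D$, so a usc process is jointly measurable in $(s,\omega)$. Conversely, by the measurable projection theorem, suprema of a jointly measurable process over Borel sets are random variables, and such a process is a usc process if its trajectories are usc. This covers all the processes constructed below. Inequalities between processes are meant to hold at all points simultaneously, outside one null set.

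We allow the probability space to be enlarged by countably many independent uniform variables. A \emph{new} uniform variable takes values in $(0,1)$ and is independent of everything introduced before it.

Let $(\nu_s:s\in\D)$ be probability measures on $[-\infty,\infty]$. Put $F_s(x)=\nu_s([-\infty,x])$, $F_s(x-)=\nu_s([-\infty,x))$, and
\[
 Q_s(p)=\sup\{x\in\R:F_s(x)\le p\},\qquad p\in[0,1].
\]
For $z:\D\to[0,1]$, write $Q_*z$ for the function $s\mapsto Q_s(z(s))$. We use the following facts from \cite{SS}.
\begin{enumerate}[(F1)]
\item (Lemma~A.1.) If $U$ is uniform, then $Q_s(U)$ has law $\nu_s$. For $x\in[-\infty,\infty]$ and $p\in[0,1]$,
\begin{equation}\label{e:galois}
 x\le Q_s(p)\iff F_s(x-)\le p .
\end{equation}
\item (Propositions~3.1 and~4.1, Lemma~3.2.) The $\nu_s$ are the margins of some usc process if and only if $s\mapsto Q_s(p)$ is usc for every $p$. We then call the family \emph{admissible}. In that case $Q_*z$ is usc whenever $z$ is.
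\item (Lemma~C.1.) Almost surely, a usc process $\xi$ with margins $\nu_s$ satisfies $\xi(s)\ge Q_s(0)$ for all $s$.
\item (Proposition~4.2.) If the margins of a usc process $\xi$ have no atoms and $s\mapsto F_s(x)$ is usc for every $x$, then $Z(s)=F_s(\xi(s))$ defines a usc process with uniform margins, and $Q_s(Z(s))=\xi(s)$ almost surely for each $s$.
\end{enumerate}
By (F1), $F_s(Q_s(p))\ge p$. For an admissible family, \eqref{e:galois} shows that $s\mapsto F_s(x-)$ is lower semicontinuous (lsc). Taking a supremum over rationals, we see that $F_s(x-)$ is Borel in $(s,x)$.

A \emph{usc copula process} is a usc process with values in $[0,1]$ and standard uniform margins.

\begin{lem}\label{l:prob}
A usc copula process $Z$ is continuous in probability.
\end{lem}

\begin{proof}
If $s_n\to s$, then $(Z(s_n)-Z(s))_+\to0$. The means being equal, we obtain $\mathbb E|Z(s_n)-Z(s)|=2\,\mathbb E(Z(s_n)-Z(s))_+\to0$.
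\end{proof}

\section{Uniform majorants of usc processes}\label{s:major}

We want to fit a usc copula process between two given processes. We begin with the problem at a single point.

\begin{defn}
A pair of random variables $0\le A\le B\le1$ is \emph{feasible} if $\Pr[a\le A,\ B\le b]\le b-a$ whenever $0\le a\le b\le1$.
\end{defn}

\begin{lem}\label{l:hall}
If $(A,B)$ is feasible and $U$ is a new uniform variable, there is a uniform variable $V$, a measurable function of $(A,B,U)$, such that $A\le V\le B$ almost surely.
\end{lem}

\begin{proof}
Artstein's theorem \cite{Ar} states that a random non-empty compact set $X\subset[0,1]$ can be coupled with a variable $V$ of law $\lambda$, in such a way that $V\in X$ almost surely, if and only if $\Pr[X\subset O]\le\lambda(O)$ for every relatively open $O\subset[0,1]$. Take $X=[A,B]$ and let $\lambda$ be Lebesgue measure. The interval $X$ lies in $O$ only if it lies in one of the countably many components of $O$, so the inequality follows from feasibility. The transfer theorem \cite[Theorem~6.10]{Ka} realizes $V$ as a function of $(A,B,U)$.
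\end{proof}

\begin{prop}[Insertion]\label{p:insert}
Let $Y\le W$ be usc processes with values in $[0,1]$. Suppose that
\begin{enumerate}[(a)]
\item $W$ is continuous in probability;
\item $(Y(s),W(s))$ is feasible for every $s\in\D$.
\end{enumerate}
Then for every $\eps\in(0,1)$ there is a usc copula process $Z$ with $Y\le Z\le W+\eps$.
\end{prop}

\begin{proof}
\emph{Step 1: there is a usc copula process $Z$ with $Y-\eps\le Z\le W+\eps$.}
Put $\eta=\eps/3$ and let $U_0,U_1,U_2$ be new uniform variables. For each $s$, Lemma~\ref{l:hall} gives a uniform variable $V_s$, a function of $(Y(s),W(s),U_0)$, with $Y(s)\le V_s\le W(s)$ almost surely. Set
\[
 M_{s,\delta}=V_s\vee\sup_{B(s,\delta)}Y .
\]
As $\delta\downarrow0$, this decreases almost surely to $V_s$. By (a), $W(t)\wedge M_{s,\delta}\to V_s$ in probability as $(t,\delta)\to(s,0)$. The uniform distribution function is continuous, so there is $\delta(s)>0$ such that
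\begin{equation}\label{e:kolm}
 \sup_{u\in[0,1]}\bigl|\Pr[W(t)\wedge M_{s,\delta(s)}\le u]-u\bigr|\le\eta,\qquad t\in B(s,\delta(s)).
\end{equation}

Choose a countable, continuous partition of unity $(\varphi_i)_{i\ge1}$ whose supports $S_i$ form a locally finite family, with $S_i\subset B(s_i,\delta(s_i))$ for some points $s_i$. Write $M_i=M_{s_i,\delta(s_i)}$ and $\psi_i=\varphi_1+\dots+\varphi_i$, with $\psi_0=0$. The random closed sets
\[
 C_i=\{t\in S_i:\psi_{i-1}(t)\le U_1\le\psi_i(t)\}
\]
are locally finite and cover $\D$. Hence $M(t)=\max\{M_i:t\in C_i\}$ defines a usc process. It satisfies $M\ge Y$, since $M_i\ge Y$ on $S_i$.

Fix $t$. Almost surely, $\psi_{i-1}(t)<U_1<\psi_i(t)$ for exactly one $i$, and then $M=M_i$ in a neighbourhood of $t$. This index is independent of $(Y,W,U_0)$ and equals $i$ with probability $\varphi_i(t)$. Therefore the usc process $W\wedge M$ is continuous in probability, and its margins are mixtures of laws that satisfy \eqref{e:kolm}.

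Put $X=(1-\eta)(W\wedge M)+\eta U_2$ and $H_t(x)=\Pr[X(t)\le x]$. The usc process $X$ has atomless margins and is continuous in probability, so $H_t(x)$ is continuous in $t$. By (F4), $Z(t)=H_t(X(t))$ defines a usc copula process. Since $|X-W\wedge M|\le\eta$, we have $|H_t(x)-x|\le2\eta$ on $[0,1]$, and thus $|Z-W\wedge M|\le3\eta$. As $Y\le W\wedge M\le W$, Step~1 follows.

\emph{Step 2: iteration.}
Suppose that $Z'$ is a usc copula process with $Y\le Z'+\eta$ for some $\eta>0$. We claim that (a) and (b) hold with $W'=(Z'+\eta)\wedge1$ in place of $W$. Condition (a) follows from Lemma~\ref{l:prob}. If $b<1$, the event $\{a\le Y(s),\,W'(s)\le b\}$ implies $a-\eta\le Z'(s)\le b-\eta$, and so has probability at most $b-a$. If $b=1$, the required inequality is $\Pr[Y(s)\ge a]\le1-a$, which is part of (b) for $W$.

Let $\eps_n=2^{-n-1}\eps$. By Step~1 and the claim, we can successively find usc copula processes $Z_n\ge Y-\eps_n$ with
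\[
 Z_1\le W+\eps_1,\qquad Z_{n+1}\le Z_n+\eps_n+\eps_{n+1}.
\]
The sequence $Z_n+3\eps_n$ is non-increasing, so its limit $Z$ is a usc process. As the pointwise limit of $Z_n$, it is a usc copula process, and $Y\le Z\le Z_1+3\eps_1\le W+\eps$.
\end{proof}

\begin{cor}[Uniform majorants]\label{c:major}
A usc process $Y$ with values in $[0,1]$ lies below some usc copula process if and only if $\Pr[Y(s)\le u]\ge u$ for all $s\in\D$ and $u\in(0,1)$.
\end{cor}

\begin{proof}
Necessity is clear. Conversely, the condition gives $\Pr[Y(s)\ge a]\le1-a$ for $a\in[0,1]$, so Proposition~\ref{p:insert} applies with $W\equiv1$.
\end{proof}

A majorant may avoid an obstacle at each fixed point and still hit it at random points. The next lemma repairs this, at the cost of an arbitrarily small upward move.

\begin{lem}\label{l:obstacle}
Let $Y\ge0$ be a usc process and $Z\ge Y$ a usc copula process. Let $K\subset\D$ be non-empty and compact, let $h:K\to[0,1]$ be lsc, and let $A$ be an event. Suppose that
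\begin{enumerate}[(a)]
\item on $A$, we have $Y(s)<h(s)$ for all $s\in K$;
\item $\Pr[A\cap\{Z(s)\ge h(s)\}]=0$ for each $s\in K$.
\end{enumerate}
Then for every $\eps\in(0,1)$ there exist $\eps'\in(0,\eps/2]$ and a usc copula process $Z'\ge Y$ such that $Z'+\eps'\le Z+\eps$ and
\[
 \Pr[A\cap\{\exists s\in K:Z'(s)+\eps'\ge h(s)\}]\le\eps .
\]
\end{lem}

\begin{proof}
The continuous functions
\[
 g_k(s)=\min\Bigl\{2,\ \inf_{t\in K}\bigl(h(t)+k|s-t|\bigr)\Bigr\}-\frac1k,\qquad s\in\D,
\]
increase with $k$, to $h$ on $K$ and to $2$ elsewhere. On $K$ we have $g_k\le h-1/k$. Let $K'$ be a compact neighbourhood of $K$. For large $k$, we have $g_k=2-1/k$ outside $K'$.

On $A$, the open sets $\{s:Y(s)<g_m(s)-1/m\}$ increase to $\D$, by (a), and they eventually contain $\D\setminus K'$. By compactness they are eventually equal to $\D$. So we can choose $m$ such that $\rho=1/m\le\eps/2$ and such that the event $A_0=A\cap\{Y\le g_m-\rho\}$ satisfies $\Pr[A\setminus A_0]\le\eps/2$.

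The functions $f_k(s)=\Pr[A\cap\{Z(s)\ge g_k(s)\}]$ are usc, by Fatou's lemma. They decrease to zero, by (b), and vanish outside $K'$ for large $k$. By Dini's theorem there is $k\ge m$ such that $f_k\le\rho\eps/2$ on $\D$.

Let $E$ be an event of probability $\eps/2$ defined from a new uniform variable. Put $A'=A_0\setminus E$ and
\[
 W=\begin{cases}Z\wedge g_k&\text{on }A',\\(Z+\rho)\wedge1&\text{off }A'.\end{cases}
\]
Then $W$ is a usc process, continuous in probability, and $Y\le W\le(Z+\rho)\wedge1$.

We check feasibility. Fix $s$ and $0\le a\le b\le1$, and write
\[
 N=\{a\le Y(s),\ W(s)\le b\},\quad N_0=\{a\le Z(s)\le b\},\quad N_1=N\cap\{Z(s)>b\}.
\]
Then $N\subset N_0\cup N_1$ and $\Pr[N_0]=b-a$, so we may assume that $\Pr[N_1]>0$. On $N_1$ we have $W(s)<Z(s)$. Hence $A'$ occurs there, and
\[
 a+\rho\le Y(s)+\rho\le g_k(s)=W(s)\le b<Z(s).
\]
It follows that $a+\rho\le b<1$ and that $\Pr[N_1]\le f_k(s)\le\rho\eps/2$. On the other hand, the event $E\cap\{b-\rho<Z(s)\le b\}$ has probability $\rho\eps/2$ and is contained in $N_0$. It is disjoint from $N$, because $W(s)>b$ on it. Thus $\Pr[N]\le b-a$.

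Put $\eps'=\min\{\eps/4,1/(3k)\}$. Proposition~\ref{p:insert} gives a usc copula process $Z'$ with $Y\le Z'\le W+\eps'$. Then $Z'+\eps'\le W+2\eps'\le Z+\eps$. On $A'$, we have $Z'+\eps'\le g_k+2\eps'<h$ throughout $K$. Finally, $\Pr[A\setminus A']\le\eps$.
\end{proof}

\section{Sklar representations of usc processes}\label{s:sklar}

\begin{defn}
A usc process $\xi$ with marginal quantile functions $Q_s$ has a \emph{pointwise representation} if there is a usc copula process $Z$ such that $\Pr[\xi(s)=Q_s(Z(s))]=1$ for every $s\in\D$. It has a \emph{pathwise representation} if $Z$ can be chosen so that $\Pr[\xi=Q_*Z]=1$.
\end{defn}

\subsection{Conditions on the process}

Put $L(s)=F_s(\xi(s)-)$. This process is jointly measurable and, by \eqref{e:galois},
\begin{equation}\label{e:L}
 L(s)\le p\iff\xi(s)\le Q_s(p).
\end{equation}
If $V$ is uniform and $V\ge L(s)$ almost surely, then $Q_s(V)\ge\xi(s)$, and the two sides have the same law. Hence
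\begin{equation}\label{e:key}
 V\text{ uniform},\ V\ge L(s)\text{ a.s.}\quad\Longrightarrow\quad Q_s(V)=\xi(s)\text{ a.s.}
\end{equation}

\begin{prop}[Pointwise representation]\label{p:point}
A usc process $\xi$ has a pointwise representation if and only if, for all $s\in\D$ and $u\in(0,1)$,
\begin{equation}\label{e:point}
 \lim_{\delta\downarrow0}\ \inf_{T\subset B(s,\delta),\ T\text{ finite}}\Pr[\forall t\in T:\xi(t)\le Q_t(u)]\ge u .
\end{equation}
\end{prop}

\begin{proof}
If $Z$ is a pointwise representation, the probability in \eqref{e:point} is at least $\Pr[\sup_{B(s,\delta)}Z<u]$. As $\delta\downarrow0$, this tends to $\Pr[Z(s)<u]=u$.

For the converse we use the classical device of a separable usc hull. For $G\in\mathcal G$, let $L_G$ be the essential supremum of the random variables $L(t)$, $t\in G$; it is their supremum over some countable subset of $G$. Then $Y(s)=\inf\{L_G:s\in G\in\mathcal G\}$ defines a usc process, and $Y(s)\ge L(s)$ almost surely for each $s$. If $s\in G\subset B(s,\delta)$, then by \eqref{e:L} the probability $\Pr[L_G\le u]$ is at least the infimum in \eqref{e:point}. Hence $\Pr[Y(s)\le u]\ge u$. Corollary~\ref{c:major} gives a usc copula process $Z\ge Y$, and \eqref{e:key} applies to $V=Z(s)$.
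\end{proof}

\begin{prop}[Pathwise representation]\label{p:path}
A usc process $\xi$ has a pathwise representation if and only if both of the following conditions hold.
\begin{enumerate}[(a)]
\item For all $s\in\D$ and $u\in(0,1)$,
\[
 \lim_{\delta\downarrow0}\Pr[\forall t\in B(s,\delta):\xi(t)\le Q_t(u)]\ge u .
\]
\item Almost every trajectory of $\xi$ equals $Q_*z$ for some usc function $z:\D\to[0,1]$.
\end{enumerate}
\end{prop}

\begin{proof}
Condition (b) is clearly necessary, and (a) is necessary by the argument used for \eqref{e:point}.

Assume (a) and (b). Let $Y(s)=\inf\{\sup_G L:s\in G\in\mathcal G\}$. This is a usc process, whose trajectories are the least usc majorants of those of $L$. By (a) and \eqref{e:L}, $\Pr[Y(s)\le u]\ge u$. If a trajectory of $\xi$ equals $Q_*z$ with $z$ usc, then $L\le z$ by \eqref{e:L}. Hence $L\le Y\le z$ and $\xi\le Q_*Y\le Q_*z=\xi$. By (b), we conclude that
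\begin{equation}\label{e:QY}
 Q_*Y=\xi\quad\text{almost surely.}
\end{equation}

Let $(K_j,x_j)_{j\ge1}$ be a sequence that runs infinitely often through every pair formed by the closure of a set in $\mathcal G$ and a rational number. Put
\[
 A_j=\Bigl\{\sup_{K_j}\xi<x_j\Bigr\},\qquad h_j(s)=F_s(x_j-).
\]
The function $h_j$ is lsc, and $p<h_j(s)$ if and only if $Q_s(p)<x_j$. By \eqref{e:QY}, condition (a) of Lemma~\ref{l:obstacle} holds for $(K_j,h_j,A_j)$. By \eqref{e:key}, so does its condition (b), for every usc copula process above $Y$.

Start from $\eps_0=1/2$ and a usc copula process $Z_0\ge Y$, given by Corollary~\ref{c:major}. Lemma~\ref{l:obstacle} successively yields $\eps_j\in(0,\eps_{j-1}/2]$ and usc copula processes $Z_j\ge Y$ such that $Z_j+\eps_j\le Z_{j-1}+\eps_{j-1}$ and
\[
 \Pr[A_j\cap\{\exists s\in K_j:Z_j(s)+\eps_j\ge h_j(s)\}]\le\eps_{j-1}.
\]
The decreasing limit $Z$ of $Z_j+\eps_j$ is a usc copula process with $Z\ge Y$, so that $Q_*Z\ge\xi$.

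For each pair $(K,x)$ in the sequence, the event
\[
 \Bigl\{\sup_K\xi<x\Bigr\}\cap\{\exists s\in K:Q_s(Z(s))\ge x\}
\]
has probability at most $\eps_{j-1}$ for infinitely many $j$, and is therefore null. If $\xi(s)<Q_s(Z(s))$ at some point $s$, then one of these countably many events occurs, because $\xi$ is usc. Hence $Q_*Z=\xi$ almost surely.
\end{proof}

\begin{rem}
Condition \eqref{e:point} depends only on the finite-dimensional distributions of $\xi$. Conditions (a) and (b) depend only on its law in $\USC$; by the proof, (b) is equivalent to the explicit identity \eqref{e:QY}. So the two propositions also decide whether $\xi$ has the same finite-dimensional distributions, respectively the same law in $\USC$, as $Q_*Z$ for some usc copula process $Z$.
\end{rem}

\subsection{Conditions on the margins}

Call $J$ a \emph{lower interval} if $J=[-\infty,\infty]$ or $J=[-\infty,x)$ with $x$ rational. For $u\in(0,1)$, put
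\[
 \pi_t(J,u)=\nu_t\bigl(J\cap(Q_t(u),\infty]\bigr).
\]
A sum of non-negative terms over an arbitrary set is the supremum of its finite partial sums.

\begin{prop}[Margins that guarantee a representation]\label{p:margins}
Let $(\nu_s)$ be an admissible family, and consider the following conditions.
\begin{enumerate}[(a)]
\item For all $s\in\D$ and $0<v<u<1$, there exist a neighbourhood $G$ of $s$ and a lower interval $J\ni Q_s(v)$ such that $\sum_{t\in G}\pi_t(J,u)<\infty$.
\item For all but countably many $s$, the support of $\nu_s$ in $[-\infty,\infty]$ is $[Q_s(0),\infty]$.
\end{enumerate}
Then the following statements hold.
\begin{enumerate}[(i)]
\item Every usc process with these margins has a pointwise representation if and only if (a) holds.
\item Every usc process with these margins has a pathwise representation if and only if (a) and (b) hold.
\end{enumerate}
\end{prop}

\begin{proof}
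\emph{Sufficiency in (i).}
Let $\xi$ be such a process, and take $s,v,u,J$ as in (a). The infimum in \eqref{e:point} is at least
\[
 \Pr\Bigl[\xi(s)\le Q_s(v),\ \sup_{B(s,\delta)}\xi\in J\Bigr]-\sum_{t\in B(s,\delta)\setminus\{s\}}\pi_t(J,u).
\]
As $\delta\downarrow0$, the first term tends to $F_s(Q_s(v))\ge v$ and the sum tends to zero. Let $v\uparrow u$ and apply Proposition~\ref{p:point}.

\emph{Necessity of (a).}
Suppose that (a) fails for $s,v,u$. Take lower intervals $J_n\ni Q_s(v)$ with $\sup J_n\to Q_s(v)$. We can successively pick disjoint finite sets $T_n\subset B(s,1/n)\setminus\{s\}$ with $\sum_{t\in T_n}\pi_t(J_n,u)\ge1$. Listing the points that give positive terms, we obtain distinct points $t_k\to s$, different from $s$, and lower intervals $I_k$ such that
\[
 \sup I_k\to Q_s(v),\qquad m_k=\pi_{t_k}(I_k,u)>0,\qquad\sum_km_k=\infty .
\]
Put $a_k=F_{t_k}(Q_{t_k}(u))\ge u$ and $b_k=a_k+m_k/2$. Since $\nu_{t_k}(I_k)=a_k+m_k>b_k$, we have $Q_{t_k}(b_k)\in I_k$. By right-continuity of $F_{t_k}$,
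\begin{equation}\label{e:above}
 p>a_k\quad\Longrightarrow\quad Q_{t_k}(p)>Q_{t_k}(u).
\end{equation}
Choose disjoint closed balls $B_k$ with centres $t_k$ and radii $0<r_k<|t_k-s|/2$, so small that $Q_t(b_k)\in I_k$ for all $t\in B_k$. This is possible by admissibility.

Let $U$, $U_k$, $R_k$, $k\ge1$, be independent uniform variables. Put $V_k=v+(b_k-v)U_k$ if $U\in[v,b_k]$, and $V_k=U$ otherwise. Each $V_k$ is uniform. Define
\[
 X(t)=\begin{cases}
 V_k&\text{if }|t-t_k|<r_kR_k,\\
 V_k\vee U&\text{if }|t-t_k|=r_kR_k,\\
 U&\text{at all other points,}
 \end{cases}
\]
and let $\xi=Q_*X$. The margins of $X$ are uniform, so those of $\xi$ are $\nu_t$. The balls are locally finite in $\D\setminus\{s\}$, so $X$ and $\xi$ are usc on that set.

The trajectories of $\xi$ are usc at $s$ too. If $U<v$, then $X\equiv U$. If $U\ge v$, then $\xi(t)\le Q_t(U)\vee\sup I_k$ on $B_k$, while $\xi(t)=Q_t(U)$ outside the balls. Hence $\limsup_{t\to s}\xi(t)\le Q_s(U)\vee Q_s(v)=\xi(s)$.

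Given $U$, the events $\{V_k>a_k\}$ are independent, and they have probability at least $m_k/2$ if $U\ge v$. By the Borel--Cantelli lemma and \eqref{e:above}, almost surely on $\{U\ge v\}$ we have $\xi(t_k)>Q_{t_k}(u)$ for infinitely many $k$. So the left-hand side of \eqref{e:point} is at most $v<u$, and $\xi$ has no pointwise representation.

\emph{Necessity of (b) in (ii).}
If the support of $\nu_s$ differs from $[Q_s(0),\infty]$, then there are rationals $x<y$ with $0<F_s(x-)=F_s(y-)$. If (b) fails, this holds for one pair $(x,y)$ and all $s$ in an uncountable Borel set. Such a set carries an atomless probability measure. Let $S$ have this law, and let $U$ be an independent uniform variable. Put $\xi(s)=Q_s(U)$ for $s\ne S$, and $\xi(S)=Q_S(U)\vee x$. This is a usc process with margins $\nu_s$, and $\xi(S)=x$ with positive probability. But $x$ is not a value of $Q_S$, since by \eqref{e:galois} $Q_S(p)\ge x$ implies $Q_S(p)\ge y$. So there is no pathwise representation.

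\emph{Sufficiency in (ii).}
Let $N$ be the countable exceptional set in (b), and let $\xi$ be a usc process with margins $\nu_s$. Consider the countably many triples $(G,J,u)$, with $G\in\mathcal G$ and $u\in(0,1)$ rational, for which $\sum_{t\in G}\pi_t(J,u)<\infty$. If $t\notin N$, the open set $J\cap(Q_t(u),\infty]$ is either empty or of positive $\nu_t$-measure. So it is non-empty for only countably many $t\in G$. By the Borel--Cantelli lemma, almost surely, all the sets
\begin{equation}\label{e:finite}
 \{t\in G:\xi(t)\in J,\ L(t)>u\}
\end{equation}
associated with these triples are finite.

On this event $L$ is usc. Indeed, let $L(s)<v<u<1$ with $u$ rational. Then $\xi(s)\le Q_s(v)$, and (a) provides one of the triples $(G,J,u)$ with $s\in G$ and $\xi(s)\in J$. Every $t\ne s$ close enough to $s$ satisfies $\xi(t)\in J$ and lies outside the finite set \eqref{e:finite}. Hence $L(t)\le u$.

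Since $\Pr[L(s)\le v]\ge v$ for all $v$, it follows that
\[
 \lim_{\delta\downarrow0}\Pr\Bigl[\sup_{B(s,\delta)}L\le u\Bigr]\ge\Pr[L(s)<u]\ge u ,
\]
which is condition (a) of Proposition~\ref{p:path}.

To obtain its condition (b), we show that $Q_*L=\xi$ almost surely. By \eqref{e:galois}, we have $Q_s(F_s(x-))=x$ for all $x$ in the range of $Q_s$, hence for $\nu_s$-almost all $x$. This deals with the countably many $s\in N$. For $s\notin N$ and $y>x\ge Q_s(0)$, we have $F_s(y-)>F_s(x-)$, and so $x\le Q_s(F_s(x-))<y$. The identity thus holds for all $x\ge Q_s(0)$, and (F3) completes the proof.
\end{proof}

\begin{cor}[Margins without atoms]\label{c:atomless}
For an admissible family of atomless laws, the following statements are equivalent.
\begin{enumerate}[(i)]
\item For every $x\in\R$, the function $s\mapsto F_s(x)$ is usc.
\item For every usc process $\xi$ with these margins, $s\mapsto F_s(\xi(s))$ is a usc process.
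\item Every usc process with these margins has a pointwise representation.
\end{enumerate}
\end{cor}

\begin{proof}
By (F4), (i) implies (ii). By \eqref{e:key}, (ii) implies (iii). If (i) fails, there are $x\in\R$, distinct points $t_k\to s$, and numbers $v,u,w$ such that $F_{t_k}(x)\ge w>u>v>F_s(x)$. Then $x\le Q_s(v)$. Since $F_{t_k}(Q_{t_k}(u))=u$, every lower interval $J\ni Q_s(v)$ satisfies $\pi_{t_k}(J,u)\ge w-u$ for all $k$. So condition (a) of Proposition~\ref{p:margins} fails.
\end{proof}

\subsection{Examples}

\begin{ex}[Stationarity and continuity do not suffice]
Let $C$ be a non-empty, stationary random closed subset of $\D=\R^d$ with $\alpha=\Pr[0\in C]\in(0,1)$. Let $E$ be an independent exponential variable and put $\xi(s)=E\operatorname{dist}(s,C)$. This process is stationary and has Lipschitz trajectories. Its marginal distribution function $F$ has an atom $\alpha$ at zero, and is continuous and strictly increasing on $[0,\infty)$.

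Condition (b) of Proposition~\ref{p:path} holds with $z=F\circ\xi$. By continuity of the trajectories, condition (a) coincides with \eqref{e:point}. It is automatic for $u>\alpha$, while for $u\le\alpha$ it reads $\Pr[0\in\operatorname{int}C]\ge u$.

So $\xi$ has a pathwise representation if $\Pr[0\in\partial C]=0$, and not even a pointwise one otherwise. The second case occurs for a randomly shifted, periodic Cantor set of positive measure. In the first case, the randomized transform of \cite{Ru,BDS} is still of no use: it equals $\alpha U$ on $C$ and exceeds $\alpha$ off $C$, so it is not usc on $\partial C$.
\end{ex}

\begin{ex}[The role of summability]
Let $\D=\{0\}\cup\{1/k:k\ge1\}$. Let the margins be Bernoulli, with parameter $1/2$ at $0$ and $p_k\to0$ at $1/k$. Condition (a) of Proposition~\ref{p:margins} is a restriction only for $s=0$ and $v\ge1/2$. Then $1\in J$, and $\pi_{1/k}(J,u)=p_k$ for large $k$. Hence every usc process with these margins has a representation if and only if $\sum_kp_k<\infty$.
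\end{ex}

\section{Standardization of max-stable processes}\label{s:ms}

\subsection{Rescaling a max-stable usc process}

Let $(\nu_s)$ be an admissible family of generalized extreme-value (GEV) laws, with shape $\gamma(s)$, location $\mu(s)$ and scale $\sigma(s)>0$. Write
\[
 q_s(z)=Q_s(e^{-1/z})=\mu(s)+\sigma(s)\,\frac{z^{\gamma(s)}-1}{\gamma(s)},\qquad0<z<\infty,
\]
where the fraction is $\log z$ if $\gamma(s)=0$. Put also $q_s(0)=Q_s(0)$ and $q_s(\infty)=\infty$. The parameters are continuous functions of $(q_s(1),q_s(2),q_s(4))$, and so are Borel in $s$. No continuity in $s$ is assumed.

For $r>0$ and $x\in[-\infty,\infty]$, define
\[
 T_{r,s}(x)=r^{\gamma(s)}(x-\mu(s))+q_s(r),\qquad\Lambda_s(x)=-1/\log F_s(x)\in[0,\infty].
\]
Then $T_{r,s}\circ T_{r',s}=T_{rr',s}$, and
\begin{equation}\label{e:T}
 T_{r,s}(q_s(z))=q_s(rz),\qquad\Lambda_s(T_{r,s}(x))=r\Lambda_s(x).
\end{equation}
We write $T_r\xi$ for the process $s\mapsto T_{r,s}(\xi(s))$, and $\xi^*$ for the process $s\mapsto\Lambda_s(\xi(s))$.

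Let $\xi_1,\xi_2,\dots$ be independent copies of a usc process $\xi$ with margins $\nu_s$. As in \cite[Definition~5.1]{SS}, $\xi$ is \emph{max-stable} if, for every $n\ge1$, the process $T_n\xi$ is a usc process and
\[
 M_n:=\xi_1\vee\dots\vee\xi_n\eqd T_n\xi\quad\text{in }\USC .
\]
The norming functions there are determined by the margins and are the coefficients of $T_{n,s}$. The process is \emph{simple} if moreover $q_s(z)=z$ for all $s$ and $z$. By \cite[Proposition~5.1]{SS}, if $\eta$ is a simple max-stable usc process, then $s\mapsto q_s(\eta(s))$ is a max-stable usc process with margins $\nu_s$.

\begin{lem}\label{l:rescale}
Let $\xi$ be a max-stable usc process.
\begin{enumerate}[(i)]
\item The normalized maximum $T_{1/n}M_n$ is a usc process with the same law as $\xi$.
\item Almost surely, $T_r\xi$ is usc for every rational $r>0$.
\end{enumerate}
\end{lem}

\begin{proof}
For integers $m,n\ge1$, the process $T_{m/n}(T_n\xi)=T_m\xi$ is a usc process. By Lemma~\ref{l:meas}, $T_{m/n}M_n$ is a usc process with the same law. Taking $m=1$ gives (i).

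Let $r=m/n$ with $n\ge2$. We have just seen that $T_rM_n$ is usc almost surely. By Fubini's theorem and (F3), almost every trajectory $z$ of $\xi$ satisfies $z(s)\ge Q_s(0)$ for all $s$ and is such that $T_r(z\vee M_{n-1})$ is usc almost surely.

Fix such a $z$, a point $s$ with $z(s)<\infty$, and a number $y>z(s)$. The event $\{M_{n-1}(s)<y\}$ has positive probability. So there is a function $w\ge z$ with $w(s)<y$ for which $T_rw$ is usc. Then
\[
 \limsup_{t\to s}T_{r,t}(z(t))\le T_{r,s}(w(s))<T_{r,s}(y).
\]
Let $y\downarrow z(s)$ to see that $T_rz$ is usc at $s$.
\end{proof}

\subsection{Reduction to a simple max-stable process}

\begin{prop}[Condition on the process]\label{p:msproc}
Let $\xi$ be a usc process with GEV margins, and suppose that $\xi^*$ has usc trajectories almost surely. Then $\xi$ is max-stable if and only if $\xi^*$ is simple max-stable. In that case, almost surely, $\xi^*(s)<\infty$ and $\xi(s)=q_s(\xi^*(s))$ for all $s$.
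\end{prop}

\begin{proof}
The margins of $\xi^*$ are unit Fr\'echet, and each $\Lambda_s$ commutes with maxima. If $\xi$ is max-stable, apply $\Lambda$ to both sides of $M_n\eqd T_n\xi$. Lemma~\ref{l:meas} and \eqref{e:T} give $\xi_1^*\vee\dots\vee\xi_n^*\eqd n\xi^*$.

Conversely, let $\xi^*$ be simple max-stable. For open $G$, the number $p(G)=\Pr[\sup_G\xi^*<\infty]$ satisfies $p(G)^2=p(G)$. Since $p(B(s,\delta))\to1$ as $\delta\downarrow0$, each point has a neighbourhood with $p(G)=1$. Countably many of these cover $\D$, so $\xi^*$ is almost surely finite everywhere. Now $q_s(\Lambda_s(x))=x$ whenever $x\ge Q_s(0)$ and $\Lambda_s(x)<\infty$. By (F3), almost surely $\xi(s)=q_s(\xi^*(s))$ for all $s$. In particular, $\xi$ is max-stable.
\end{proof}

It remains to decide for which margins the hypothesis on $\xi^*$ is automatic. The answer differs from that of Corollary~\ref{c:atomless}, because max-stability links the behaviour of the process at all levels.

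\begin{prop}[Condition on the margins]\label{p:ms}
For an admissible family of GEV laws, the following statements are equivalent.
\begin{enumerate}[(i)]
\item Whenever $s_k\to s$ in $\D$ and $c>1$, there is $z\in(0,\infty)$ such that
\[
 \limsup_{k\to\infty}q_{s_k}(cz)>q_s(z).
\]
\item For every max-stable usc process $\xi$ with these margins, $\xi^*$ is a simple max-stable usc process and, almost surely, $\xi(s)=q_s(\xi^*(s))$ for all $s$.
\item Every max-stable usc process with these margins has a pointwise representation.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{(i) implies (ii).}
By Proposition~\ref{p:msproc}, it is enough to show that $\xi^*$ is usc on the event of Lemma~\ref{l:rescale}(ii). If it is not, there are points $s_k\to s$ and numbers $0<a<b<\infty$ with $\xi^*(s)<a<b<\xi^*(s_k)$ for all $k$. Then $\xi(s)\le q_s(a)$ and $\xi(s_k)\ge q_{s_k}(b)$. For rational $r>0$, upper semicontinuity of $T_r\xi$ and \eqref{e:T} give
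\[
 \limsup_{k\to\infty}q_{s_k}(rb)\le q_s(ra).
\]
Approximating from above extends this to all real $r>0$. This contradicts (i) with $c=b/a$.

\emph{(ii) implies (iii).} Take $Z=\exp(-1/\xi^*)$.

\emph{(iii) implies (i).}
Suppose that $s_k\to s$, $c>1$, and $\limsup_kq_{s_k}(cz)\le q_s(z)$ for all $z\in(0,\infty)$. We may assume that $c<2$. Since $q_s$ is strictly increasing, we may also assume that the $s_k$ are distinct and different from $s$.

Enumerate the positive rationals as $z_1,z_2,\dots$ Choose disjoint closed balls $B_k$ with centres $s_k$ and radii $0<r_k<|s_k-s|/2$, so small that
\begin{equation}\label{e:balls}
 q_t(cz_j)\le q_{s_k}(cz_j)+1/k,\qquad t\in B_k,\ j\le k .
\end{equation}
Put $w(t)=1+(c-1)(1-|t-s_k|/r_k)$ on $B_k$, and $w(t)=1$ elsewhere. With $X_1,X_2$ independent unit Fr\'echet variables, define
\[
 \eta(t)=\tfrac12\max\{w(t)X_1,\ (2-w(t))X_2\},\qquad\xi(t)=q_t(\eta(t)).
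\]
Each $\eta(t)$ is unit Fr\'echet, so $\xi$ has margins $\nu_t$. On $\D\setminus\{s\}$, the process $\eta$ is continuous and $\xi$ is usc. Outside the balls, $\eta(t)=\eta(s)$. On the balls, $\eta(t)\le c\,\eta(s)$. For every rational $z>\eta(s)$, admissibility and \eqref{e:balls} therefore give
\[
 \limsup_{t\to s}\xi(t)\le q_s(z)\vee\limsup_{k\to\infty}q_{s_k}(cz)=q_s(z).
\]
Letting $z\downarrow\eta(s)$ shows that $\xi$ is usc at $s$.

The map from $(X_1,X_2)$ to $\xi$ commutes with maxima and sends $(nX_1,nX_2)$ to $T_n\xi$. Hence $\xi$ is a max-stable usc process.

A pointwise representation $Z$ would satisfy $Z(t)=\exp(-1/\eta(t))$ almost surely for each $t$. By Lemma~\ref{l:prob}, $\eta$ would then be continuous in probability. But on $\{X_1>X_2\}$ we have $\eta(s_k)=c\,\eta(s)$ for all $k$.
\end{proof}

\subsection{Examples}

\begin{ex}[One continuous quantile is enough]
Suppose that $s\mapsto q_s(z_0)$ is continuous for one value $z_0\in(0,\infty)$. Then statement (i) of Proposition~\ref{p:ms} holds with $z=z_0/c$. The case $z_0=1$ shows that continuity of $\mu$ suffices. For instance, take $\mu\equiv0$, $\sigma\equiv1$, and let $\gamma$ be any real-valued usc function. This family is admissible, because $(z^\gamma-1)/\gamma$ is continuous and non-decreasing in $\gamma$.
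\end{ex}

\begin{ex}[Jumps in the location parameter]
Let $\gamma$ and $\sigma$ be constant, and let $\mu$ be usc and locally bounded. If $\gamma\ne0$, then
\[
 q_{s_k}(cz)-q_s(z)=\mu(s_k)-\mu(s)+\sigma z^\gamma(c^\gamma-1)/\gamma .
\]
The last term is positive and unbounded in $z$, so standardization is always possible. If $\gamma=0$, the last term becomes $\sigma\log c$, which can be arbitrarily small. In the Gumbel case, therefore, all max-stable usc processes with these margins can be standardized if and only if $\mu$ is continuous.
\end{ex}

\section{Conclusion}\label{s:concl}

The second half of Sklar's theorem for usc processes now has exact conditions, for arbitrary margins. Propositions~\ref{p:point} and~\ref{p:path} give them for an individual process, at fixed points and for whole trajectories. Proposition~\ref{p:margins} gives them for the class of all usc processes with prescribed margins, and Proposition~\ref{p:ms} for the max-stable ones. The further question raised in \cite{SS}, whether standardization commutes with weak limits of normalized maxima, is not treated here.

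\appendix

\section{Pointwise Borel transformations}

\begin{lem}\label{l:meas}
Let $\Psi:\D\times[-\infty,\infty]\to[-\infty,\infty]$ be Borel, and write $\Psi_*z(s)=\Psi(s,z(s))$. The set $H=\{z\in\USC:\Psi_*z\in\USC\}$ and the map $\Psi_*:H\to\USC$ are universally measurable. Consequently, if $\eta\eqd\eta'$ are usc processes and $\Psi_*\eta$ is usc almost surely, then $\Psi_*\eta$ and $\Psi_*\eta'$ are usc processes with the same law.
\end{lem}

\begin{proof}
The map $(z,s)\mapsto\Psi_*z(s)$ is Borel, and $\D$ is Polish. The complement of $H$ is the projection on the first coordinate of the Borel set
\[
 \Bigl\{(z,s,(s_n)_n):s_n\to s,\ \limsup_{n\to\infty}\Psi_*z(s_n)>\Psi_*z(s)\Bigr\}.
\]
For compact $K\subset\D\times\R$, the set of $z$ such that the hypograph of $\Psi_*z$ meets $K$ is the projection of the Borel set $\{(z,s,x):(s,x)\in K,\ x\le\Psi_*z(s)\}$. Both projections are analytic, hence universally measurable \cite[Theorem~21.10]{Ke}. The events of hitting a compact set generate the Borel $\sigma$-field of $\USC$.
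\end{proof}

\end{document}
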